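\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{{\bf E}}
\begin{document}
\title{A Hebbian associative memory of nearly optimal size\\
for arbitrarily correlated patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network with pair interconnections of moderate precision needs about $pN$
interconnections and $\sqrt{pN}$ neurons to store $p$ binary patterns of length
$N$. Known associative memories of large capacity either restrict the statistics
of the patterns or spend a separate neuron on each of them. We construct a
vector-neuron memory, trained by the Hebb rule, that comes within a factor
$O(p^{\varepsilon})$ of both limits for every $\varepsilon>0$ and up to
exponentially large $p$. The patterns are arbitrary, except that any two must
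differ in a fixed fraction of coordinates. They are restored exactly, in a
bounded number of parallel steps, from random noise of any fixed level below
50\%.
\end{abstract}

\section{Introduction}
\label{sect:1}

Correlations are the main obstacle for a memory that superposes its patterns.
In the Hopfield network \cite{hop} the contributions of similar patterns add up
coherently and hide the useful signal. Kryzhanovsky, Litinskii and Fonarev
\cite{klf} weakened this effect by mapping binary patterns into states of
{\it a parametrical neural network} (PNN). For biased patterns their capacity
grows exponentially with the mapping parameter. However, the network grows
faster still, and the gap widens with the noise and with the bias
(Sect.~\ref{sect:2}).

Later work went mainly in two directions. Capacities of pair and higher-order
Hebbian networks were found for particular random ensembles: unbiased
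\cite{kh16,dem}, biased \cite{alb,sak}, sparse \cite{lv}, or correlated in a
prescribed way \cite{lowe,sto}. On the other hand, dense memories with an
exponential interaction can recognize any well separated set of patterns
\cite{ram}. Their realization with pair interconnections contains one hidden
neuron for each pattern \cite{kh21}. This limitation was recently removed for
patterns composed of a few common components \cite{kaf}.

We remove it for all separated sets. Let $Y^1,\dots,Y^p\in\{\pm1\}^N$ be
{\it $\delta$-separated}, which means that any two of them differ in at least
$\delta N$ coordinates. Nothing else is assumed, and $\delta>0$ may be as small
as we like. Our memory stores these patterns in $O(p^{1+\varepsilon}N)$ Hebbian
interconnections between $O(p^{1/2+\varepsilon}N^{1/2})$ scalar units. The
exponents $1$ and $1/2$ cannot be lowered, and they depend neither on the
correlations nor on the noise level. To our knowledge, no earlier memory attains
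them for arbitrary separated patterns.

The idea is as follows. We map the patterns into internal images by means of
short random fragments (Sect.~\ref{sect:3}). Short fragments suffer little from
noise, but they cannot tell a pattern from its neighbours, so the network answers
with a mixture of many patterns. We show that this mixture always has a
noticeable overlap with the presented vector and almost none with the noise. We
therefore subtract it from the input and present {\it the residual} to the
network. After a bounded number of subtractions the accumulated mixtures give the
pattern with few errors. Long fragments are then affordable, and one ordinary PNN
step corrects the rest (Sect.~\ref{sect:4}).

The ingredients have a history. Products of randomly chosen coordinates, summed
over groups of vectors, were used by Valiant \cite{val} to find a correlated pair
among otherwise weakly correlated vectors; see also \cite{kkk,alm}. We take this
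device, including the random signs in the sums, from those works. Hebbian storage
of randomly encoded addresses goes back at least to Kanerva \cite{kan}. The
subtraction procedure is a weak relaxed form of matching pursuit
\cite{mz,tem,bcdd}, and error feedback was used in associative memories in
\cite{sal}. The last step is close to \cite{klf} and to hashing by sampled
coordinates \cite{im}. Our contribution is Lemma~\ref{lem:2}, which joins these
tools for an arbitrary set of patterns, and the resulting
Theorems~\ref{th:1} and~\ref{th:2}.

\section{Vector-neuron networks and their storage efficiency}
\label{sect:2}

We use the vector formalism of \cite{klf,klm}, which is related to the
Potts-glass model \cite{kanter}. A neuron of dimension $Q$ has the states
$\pm\vec e_l$, where $\vec e_1,\dots,\vec e_Q$ is the standard basis of
${\rm R}^Q$. For $Q=1$ it is an ordinary binary neuron. If the $\mu$th stored
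image assigns the state $\vec x_i^\mu$ to the $i$th neuron, the Hebb
interconnections and the local fields are
\begin{equation}
{\bf\hat T}_{ia}=\sum_{\mu=1}^p\vec x_i^\mu\,\vec x_a^{\mu+},\qquad
\vec h_i=\sum_a{\bf\hat T}_{ia}\vec x_a=\sum_{l=1}^QA_l^{(i)}\vec e_l .
\label{hebb}
\end{equation}
Here $+$ denotes transposition and $a$ runs over the neurons connected with $i$.
The PNN rule chooses the amplitude of largest modulus:
\begin{equation}
\vec x_i\leftarrow{\rm sgn}\bigl(A_{l^*}^{(i)}\bigr)\,\vec e_{l^*},\qquad
l^*=\arg\max_l|A_l^{(i)}|.
\label{rule}
\end{equation}
To compare different models we count a $Q$-dimensional neuron as $Q$
{\it units}, and each entry of a matrix ${\bf\hat T}_{ia}$ as one interconnection.
Let $L$ be the number of units and $S$ the number of interconnections. We call
$pN/S$ {\it the storage efficiency}.

Throughout, the input $\tilde Y$ is obtained from a stored pattern $Y^m$ by
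changing the sign of each coordinate independently with probability $s<1/2$. For
$u,v\in{\rm R}^N$ we write $(u,v)=N^{-1}\sum_iu_iv_i$ and $\|u\|^2=(u,u)$, so
binary vectors have norm 1. The fraction of coordinates in which binary vectors
differ is $\Delta(Y,Z)=[1-(Y,Z)]/2$. We shall use Hoeffding's inequality
\cite{hoe}: if the $\zeta_i$ are independent and $\zeta_i$ lies in an interval of
length $2a_i$, then
\begin{equation}
{\rm P}\Bigl\{\Bigl|\sum_i(\zeta_i-\E\zeta_i)\Bigr|\ge x\Bigr\}
\le2\exp\Bigl(-\frac{x^2}{2\sum_ia_i^2}\Bigr).
\label{hoef}
\end{equation}

Let us first see how large the efficiency can be. The following counting argument
is standard.

\begin{proposition}
\label{prop:1}
Let $p$ patterns be independent and uniformly distributed. Suppose a memory keeps
$I$ bits about them and restores each pattern from noise of level $s$ with error
probability at most $P$. It may use any random numbers independent of the
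patterns and of the noise. Then $I\ge p\,[(h_2(s)-P)N-1]$, where $h_2$ is the
binary entropy.
\end{proposition}

\begin{proof}
Take an independent noisy copy of each pattern. Given these copies and the random
numbers, the entropy of the patterns is $pNh_2(s)$. If the content of the memory
is also given, Fano's inequality bounds the entropy of each pattern by $1+PN$.
But $I$ additional bits reduce the entropy by at most $I$.
\end{proof}

By (\ref{hoef}), for $\delta<1/2$ random patterns are $\delta$-separated except
with probability $p^2\exp[-2N(1/2-\delta)^2]$. So the bound applies to any memory
that reliably recognizes all $\delta$-separated sets, as long as $(\ln p)/N$ is
small enough. If the patterns are kept in pair interconnections of $O(\ln p)$
bits each, as in (\ref{hebb}), then for fixed $s>0$
\begin{equation}
L^2\ge S\ge{\rm const}\cdot\frac{pN}{\ln p}.
\label{lower}
\end{equation}

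Now consider the network of \cite{klf}. With the mapping parameter $k$ it has
$N/(k+1)$ neurons of dimension $2^k$, so $S\approx4^kN^2/(k+1)^2$. The patterns
there have independent coordinates with mean $\alpha$. Each of the two capacity
estimates in \cite{klf}, in its stated range of $\alpha$, satisfies
\begin{equation}
p\le\frac{N}{k+1}\left[\frac{4(1-s)^2}{\Theta}\right]^k,\qquad
\frac{pN}{S}\lesssim(k+1)\left[\frac{(1-s)^2}{\Theta}\right]^k,
\label{old}
\end{equation}
where $\Theta=(1+\alpha^2)[1+\alpha^2(1-2s)]\ge1$. To make $p/N$ a power of $N$
one needs $k$ of order $\ln N$, and then the efficiency falls as a fixed power of
$p$. Larger $k$ is of no use, because for $N(1-s)^k\ll1$ all the fragments are
distorted. Hence the capacity stays polynomial in $N$. Both restrictions are
lifted below.

\section{Random mapping of the patterns}
\label{sect:3}

Let $p\ge N\ge32$, and put
\begin{equation}
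Q=\bigl\lceil\sqrt{p/N}\,\bigr\rceil,\qquad M=\lceil p/Q\rceil .
\label{QM}
\end{equation}
Then $16\le M\le p$, and neither $M$ nor $NQ$ exceeds $2\sqrt{pN}$. As the
patterns arrive, we give them the labels $l_\mu=1,2,\dots,Q,1,2,\dots$ in turn.
The patterns with label $l$ form {\it the class} ${\cal C}_l$, which has at most
$M$ members.

The memory consists of independent {\it blocks}. A block has $n$ binary
{\it address neurons} and $R$ rows of $N$ vector-neurons of dimension $Q$. To the
$a$th address neuron we attach {\it a fragment}: a list of $d$ positions
$i_1,\dots,i_d$, drawn from $\{1,\dots,N\}$ uniformly and independently. It
defines the function $\varphi_a(u)=u_{i_1}\cdots u_{i_d}$. When $Y^\mu$ is being
stored, we draw $R$ independent fair signs $\sigma_j^\mu=\pm1$. {\it The internal
image} of $Y^\mu$ in the block is
\begin{equation}
x_a^\mu=\varphi_a(Y^\mu)\quad(a\le n),\qquad
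\vec x_{ji}^\mu=\sigma_j^\mu y_i^\mu\,\vec e_{l_\mu}\quad(j\le R,\ i\le N).
\label{image}
\end{equation}
Every address neuron is connected with every vector-neuron of its block by
(\ref{hebb}). Thus a block has $n+RNQ$ units and $nRNQ$ interconnections, which
are integers of modulus at most $M$. A pattern is learned in one presentation,
without reference to the other patterns. Afterwards the pattern and its signs are
discarded. The set of patterns is arbitrary, but it is chosen independently of
the fragments and signs.

For example, take $Y=(1,-1,-1,1)$ with label 2, the fragments $(1,2)$, $(2,3)$,
$(3,4)$, and one row with $\sigma=-1$. The address part of the image is
$(-1,1,-1)$, and the vector part is $(-\vec e_2,\vec e_2,\vec e_2,-\vec e_2)$.

To present a real vector $r$ to the block, we give the address neurons the real
activities $\varphi_a(r)/n$. Collect the $l$th amplitudes of the local fields in
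the $j$th row into a vector $G_{lj}\in{\rm R}^N$. By (\ref{hebb}) and
(\ref{image}),
\begin{equation}
G_{lj}=\sum_{\mu\in{\cal C}_l}\sigma_j^\mu K_\mu Y^\mu,\qquad
K_\mu=\frac1n\sum_{a=1}^n\varphi_a(r)\varphi_a(Y^\mu).
\label{field}
\end{equation}
Since all positions in the fragments are independent,
\begin{equation}
\E K_\mu=(r,Y^\mu)^d,\qquad{\rm Var}\,K_\mu\le\|r\|^{2d}/n .
\label{moments}
\end{equation}
From these fields each class forms {\it a correction} $v_l$ and its {\it gain}
$q_l$:
\begin{equation}
v_l=\frac{\sum_j(r,G_{lj})\,G_{lj}}{\sum_j\|G_{lj}\|^2},\qquad
q_l=(r,v_l)=\frac{\sum_j(r,G_{lj})^2}{\sum_j\|G_{lj}\|^2}.
\label{corr}
\end{equation}
Both are set to zero if the denominator vanishes. Otherwise the Cauchy--Schwarz
inequality gives, for any vector $\xi$,
\begin{equation}
\|v_l\|^2\le q_l,\qquad
(\xi,v_l)^2\le q_l\,\frac{\sum_j(\xi,G_{lj})^2}{\sum_j\|G_{lj}\|^2}.
\label{cs}
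\end{equation}

The random signs make the patterns contribute incoherently to each sum of squares
in (\ref{corr}) and (\ref{cs}), however similar the patterns are. This follows
from an estimate well known in the theory of random projections \cite{ach}. We
prove it in the form we need.

\begin{lemma}
\label{lem:1}
Let $w_\mu$ be fixed vectors of a Euclidean space, $W=\sum_\mu\|w_\mu\|^2$ and
$F_j=\|\sum_\mu\sigma_j^\mu w_\mu\|^2$. Then $RW/2\le\sum_{j=1}^RF_j\le2RW$ with
probability at least $1-2e^{-R/24}$.
\end{lemma}

\begin{proof}
We may assume $W=1$. In an orthonormal basis $F_1=\sum_if_i^2$, where each $f_i$
is a linear combination of the signs and $\sum_i\E f_i^2=1$. Termwise comparison
with Gaussian variables gives $\E f_i^{2k}\le(2k-1)!!\,(\E f_i^2)^k$. By
Minkowski's inequality, $\E F_1^k\le(2k-1)!!$ for all integers $k\ge1$. Summing
the exponential series, we get $\E e^{F_1/4}\le\sqrt2$. Hence
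$${\rm P}\Bigl\{\sum_jF_j>2R\Bigr\}\le(\sqrt2\,e^{-1/2})^R\le e^{-R/24}.$$
Next, $e^{-x}\le1-x+x^2/2$ for $x\ge0$, so
$\E e^{-F_1/6}\le1-1/6+3/72\le e^{-1/8}$. Hence
${\rm P}\{\sum_jF_j<R/2\}\le e^{R/12-R/8}=e^{-R/24}$.
\end{proof}

Now we can state the main property of the mapping. The corrections hardly notice
a vector that is nearly orthogonal to all the patterns. At the same time, a
single pattern that overlaps with $r$ is enough to produce a definite gain.

\begin{lemma}
\label{lem:2}
Let $0<\kappa<1$, $n\ge M\kappa^{-2d}$, $R\ge72$ and
\begin{equation}
q_0=\frac{\kappa^2M^{-1/d}}{132}.
\label{q0}
\end{equation}
Let the patterns be arbitrary, and let $r$ and $\xi$ be fixed vectors with
$\|r\|\le1$.

{\rm(a)} If $|(\xi,Y^\mu)|\le\lambda$ for all $\mu$, then with probability at
least $1-4Qe^{-R/24}$ we have $|(\xi,v_l)|\le2\lambda\sqrt{q_l}$ for all $l$.

{\rm(b)} If $|(r,Y^m)|\ge\kappa$, then $q_{l_m}\ge q_0$ with probability at least
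$1/4$.
\end{lemma}

\begin{proof}
(a) Fix the fragments. This fixes the numbers $K_\mu$, while the signs remain
independent. For a class ${\cal C}_l$ apply Lemma~\ref{lem:1} to the vectors
$K_\mu Y^\mu$ and to the scalars $K_\mu(\xi,Y^\mu)$. Except with probability
$4e^{-R/24}$,
$$\sum_j\|G_{lj}\|^2\ge\frac R2\sum_{\mu\in{\cal C}_l}K_\mu^2,\qquad
\sum_j(\xi,G_{lj})^2\le2R\lambda^2\sum_{\mu\in{\cal C}_l}K_\mu^2 .$$
If all these $K_\mu$ vanish, then $v_l=0$. Otherwise (\ref{cs}) gives
$(\xi,v_l)^2\le4\lambda^2q_l$. It remains to add the failure probabilities of the
$Q$ classes.

(b) We consider only the class of $Y^m$ and write $b_\mu=(r,Y^\mu)$. Call a
pattern {\it weak} if $b_\mu^2<\kappa^2M^{-1/d}$, and {\it strong} otherwise. The
pattern $Y^m$ is strong. For a weak pattern (\ref{moments}) gives
$\E K_\mu^2\le b_\mu^{2d}+1/n\le2\kappa^{2d}/M$. By the Markov and Chebyshev
inequalities,
$${\rm P}\Bigl\{\sum_{\rm weak}K_\mu^2>8\kappa^{2d}\Bigr\}\le\frac14,\qquad
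{\rm P}\Bigl\{|K_m|<\frac{\kappa^d}2\Bigr\}\le\frac4{n\kappa^{2d}}
\le\frac4M\le\frac14 .$$
So with probability at least $1/2$ the fragments satisfy
$\sum_{\rm weak}K_\mu^2\le32K_m^2$ and $K_m\ne0$. In this case the strong
patterns carry at least $1/33$ of the sum $\sum K_\mu^2$, and therefore
$$\sum K_\mu^2b_\mu^2\ge\frac{\kappa^2M^{-1/d}}{33}\sum K_\mu^2>0 .$$
Fix such fragments, and apply Lemma~\ref{lem:1} to the scalars $K_\mu b_\mu$ and
to the vectors $K_\mu Y^\mu$. Except with probability $4e^{-R/24}<1/4$,
$$q_{l_m}\ge\frac{(R/2)\sum K_\mu^2b_\mu^2}{2R\sum K_\mu^2}\ge q_0 .$$
The total probability of success is at least $\frac12\cdot\frac34>\frac14$.
\end{proof}

Note that the proof does not require $Y^m$ to dominate the field. Its
contribution may be negligible against that of the other strong patterns. In the
usual signal-to-noise analysis these patterns are the harmful ones. Here they
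count as signal, since each of them also overlaps with $r$.

\section{Recognition of arbitrarily correlated patterns}
\label{sect:4}

We now assemble the memory. It is designed for noise levels $s\le s_0<1/2$, and
the actual value of $s$ need not be known. Choose an intermediate accuracy
$0<\eta\le1/4$ and integers $d\ge1$, $R\ge72$. With $q_0$ from (\ref{q0}), put
\begin{equation}
\rho_0=1-2s_0,\quad\kappa=\frac{\eta\rho_0}2,\quad
n=\lceil M\kappa^{-2d}\rceil,\quad t_0=\lfloor1/q_0\rfloor+1 .
\label{par}
\end{equation}

{\it The first stage} uses $t_0$ groups of $R$ independent blocks each. It keeps
an estimate $U\in{\rm R}^N$, initially $U=0$. At the step $t$ the residual
$r=\tilde Y-U$ is presented to all blocks of the $t$th group. Of the $RQ$
corrections (\ref{corr}) we take the one with the largest gain; let these be $v$
and $q$. If $q<q_0$, the stage stops and outputs the binary vector
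$Z={\rm sgn}\,U$, where ${\rm sgn}\,0=1$. Otherwise the correction is accepted:
\begin{equation}
U\leftarrow\beta(U+v),\qquad
\mbox{where $\beta\in[0,1]$ minimizes }\|\tilde Y-\beta(U+v)\| .
\label{step}
\end{equation}
The quantity $H=\|\tilde Y-U\|^2$ plays the role of the energy. Since $\beta=1$ is
allowed, (\ref{corr}) and (\ref{cs}) show that its new value is at most
$$\|r-v\|^2=H-2q+\|v\|^2\le H-q .$$
Initially $H=1$. Thus $\|r\|\le1$ at all times, the accepted gains add up to at
most 1, and the stage stops no later than at the step $t_0$.

{\it The second stage} uses one more independent block, with a single row of
vector-neurons and $n'$ fragments of length $d'$, where
\begin{equation}
g=\sqrt{128MR},\quad d'=\Bigl\lceil\frac2\delta\ln g\Bigr\rceil,\quad
\gamma=(1-\eta)^{d'},\quad n'=\Bigl\lceil\frac{2Rg^2}{\gamma^2}\Bigr\rceil .
\label{par2}
\end{equation}
In these fragments each place is independently left empty with probability $1/2$.
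An empty place contributes the factor 1 to $\varphi_a$. We present $Z$ to this
block and apply the rule (\ref{rule}) once. The signs of the $N$ vector-neurons
form a binary vector. The memory outputs this vector or its negative, whichever
is closer to $Z$.

Let us estimate the probability of misrecognition. It is taken over the noise,
the fragments and the signs.

\begin{theorem}
\label{th:1}
Let $\tilde Y$ be a copy of $Y^m$ with noise of level $s\le s_0$. For any set of
patterns, the first stage gives $\Delta(Z,Y^m)\le\eta$. If the patterns are
$\delta$-separated and $\eta\le\delta/4$, the second stage outputs exactly $Y^m$.
The probability that either assertion fails satisfies
\begin{equation}
{\rm P}_{err}\le2p\exp\Bigl(-\frac{N\rho_0^2\kappa^2q_0}{18}\Bigr)
+6t_0Rp\,e^{-R/24}.
\label{perr}
\end{equation}
\end{theorem}

\begin{proof}
Put $\rho=1-2s\ge\rho_0$ and write $\tilde Y=\rho Y^m+\xi$. The coordinates of
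$\xi$ are independent, have zero mean, and lie in intervals of length 2. Let
$\lambda=\rho_0\kappa\sqrt{q_0}/3$. By (\ref{hoef}),
\begin{equation}
|(\xi,Y^\mu)|\le\lambda\quad\mbox{for all }\mu,
\label{noise}
\end{equation}
except with probability $2pe^{-N\lambda^2/2}$. This is the first term of
(\ref{perr}). From now on we fix $\xi$ satisfying (\ref{noise}).

{\it First stage.} The residual at the step $t$ is determined by $\xi$ and by the
groups $1,\dots,t-1$. The blocks of the $t$th group are independent of them, so
Lemma~\ref{lem:2} applies conditionally on the past. We claim that at every step
that is performed,

(i) all corrections satisfy $|(\xi,v_l)|\le2\lambda\sqrt{q_l}$;

(ii) if $|(r,Y^m)|\ge\kappa$, then the largest gain is at least $q_0$.

\noindent
Indeed, at a given step (i) fails with probability at most $4RQe^{-R/24}$. Since
the $R$ blocks are independent, (ii) fails with probability at most
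$(3/4)^R\le e^{-R/24}$. The total over all steps is at most $5t_0Rp\,e^{-R/24}$.

Suppose (i) and (ii) hold, and let $U$ and $r$ be the final estimate and
residual. We need three facts about them. First, the stage has stopped, so (ii)
gives $|(r,Y^m)|<\kappa$. Second, $(r,U)\ge0$. This is trivial if $U=0$.
Otherwise the last value of $\beta$ in (\ref{step}) is positive, so the
derivative of $\|\tilde Y-\beta(U+v)\|^2$ at that value is not positive, which is
the required inequality. Third, $U$ is a combination of the accepted corrections
with coefficients in $[0,1]$. Their gains $q^{(t)}$ are at least $q_0$ and add up
to at most 1, so (i) gives
$$|(\xi,U)|\le2\lambda\sum_t\sqrt{q^{(t)}}
\le\frac{2\lambda}{\sqrt{q_0}}\sum_tq^{(t)}\le\frac{2\lambda}{\sqrt{q_0}} .$$
Since $\rho Y^m-U=r-\xi$, these facts imply
\begin{align*}
\|\rho Y^m-U\|^2&=\rho(r,Y^m)-(r,U)-\rho(\xi,Y^m)+(\xi,U)\\
&\le\rho\kappa+\lambda+\frac{2\lambda}{\sqrt{q_0}}
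\le\rho\kappa+\rho_0\kappa\le2\rho\kappa .
\end{align*}
Each coordinate in which $Z$ differs from $Y^m$ contributes at least $\rho^2/N$
to the left-hand side. Therefore $\Delta(Z,Y^m)\le2\kappa/\rho\le\eta$.

{\it Second stage.} Fix such a vector $Z$; the last block is independent of it.
The fields have the form (\ref{field}), where now $K_\mu$ is an average of $n'$
independent numbers $\pm1$, and
$$\E K_\mu=\Bigl[\frac{1+(Z,Y^\mu)}2\Bigr]^{d'}=[1-\Delta(Z,Y^\mu)]^{d'} .$$
Thus $\E K_m\ge\gamma$. For $\mu\ne m$ we have $\Delta(Z,Y^\mu)\ge\delta-\eta$.
The condition $\eta\le\delta/4$ gives $1-\delta+\eta\le(1-\eta)(1-\delta/2)$, so
$$0\le\E K_\mu\le\gamma e^{-\delta d'/2}\le\gamma/g .$$
By (\ref{hoef}) and (\ref{par2}), all the $K_\mu$ are within $\gamma/g$ of their
means, except with probability $2pe^{-R}$. Then $K_m>\gamma/2$, and
$|K_\mu|\le2\gamma/g$ for $\mu\ne m$.

Fix fragments with this property. The internal noise in the amplitude
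$A_l^{(i)}$ is the sum of $\sigma^\mu K_\mu y_i^\mu$ over $\mu\in{\cal C}_l$,
$\mu\ne m$. By (\ref{hoef}), its modulus reaches $\gamma/4$ with probability at
most $2\exp(-g^2/128M)=2e^{-R}$. There are $NQ\le2p$ amplitudes. If the internal
noise is below $\gamma/4$ in all of them, then for every $i$
$$\sigma^my_i^mA_{l_m}^{(i)}>\gamma/4,\qquad
|A_l^{(i)}|<\gamma/4\quad(l\ne l_m).$$
The rule (\ref{rule}) then yields the signs $\sigma^mY^m$. Since
$\Delta(Z,Y^m)<1/2$, the comparison with $Z$ selects $Y^m$. This stage fails with
probability at most $6pe^{-R}\le t_0Rp\,e^{-R/24}$, and (\ref{perr}) follows.
\end{proof}

Let us count the size of the memory:
$$L=t_0R\,(n+RNQ)+n'+NQ,\qquad S=(t_0R^2n+n')\,NQ .$$
Let $\eta\le\delta/4$. From $1-\eta\ge e^{-2\eta}$ we get
$\gamma^{-2}\le e\,(128MR)^{4\eta/\delta}\le128eR\,p^{4\eta/\delta}$. Together
with (\ref{QM}), (\ref{par}) and (\ref{par2}) this gives, with absolute constants,
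\begin{equation}
L=O\bigl(B\sqrt{pN}\bigr),\quad S=O(BpN),\qquad
B=R^2t_0\kappa^{-2d}+R^3p^{4\eta/\delta}.
\label{size}
\end{equation}
The capacity is found from (\ref{perr}) and (\ref{size}). This is our main result.

\begin{theorem}
\label{th:2}
For any $s_0<1/2$ and $\delta,\varepsilon\in(0,1)$ there are constants $c,C>0$
with the following property. If $N\ge C$ and $N\le p\le e^{cN}$, the parameters
of the memory can be chosen so that
\begin{equation}
L\le Cp^{1/2+\varepsilon}N^{1/2},\qquad S\le Cp^{1+\varepsilon}N ,
\label{main}
\end{equation}
and recognition takes at most $C$ parallel steps. For every $\delta$-separated
set of $p$ patterns, every $m$ and every $s\le s_0$, the pattern $Y^m$ is
restored exactly with probability at least $1-p^{-2}$.
\end{theorem}

\begin{proof}
Take
$$\eta=\frac{\varepsilon\delta}8,\qquad
d=\Bigl\lceil\frac{\varepsilon\ln p}{4\ln(1/\kappa)}\Bigr\rceil,\qquad
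R=\lceil120\ln p\rceil .$$
Then $\kappa$ is a constant, $\kappa^{-2d}\le\kappa^{-2}p^{\varepsilon/2}$ and
$M^{1/d}\le p^{1/d}\le\kappa^{-4/\varepsilon}$. Consequently
$q_0\ge\kappa^{2+4/\varepsilon}/132$, and the number of steps, at most $t_0+1$,
is bounded by a constant. In (\ref{size}) we have
$B=O(p^{\varepsilon/2}\ln^3p)$, which gives (\ref{main}). Put
$c=10^{-4}\rho_0^2\kappa^{4+4/\varepsilon}$. The first term of (\ref{perr}) is at
most $2pe^{-4cN}\le2p^{-3}$, and the second is at most $6t_0Rp^{-4}$. Their sum
is below $p^{-2}$ when $N$ is large.
\end{proof}

In particular, with probability at least $1-1/p$ the same network recognizes
noisy copies of all $p$ patterns. By (\ref{lower}), the exponents $1/2$ and $1$ in
(\ref{main}) cannot be reduced, even for uncorrelated patterns.

When $p$ is at most a fixed power of $N$, as in \cite{klf}, more can be said. Take
$\eta=\delta/\ln p$, $d=\lceil\sqrt{\ln p/\ln\ln p}\,\rceil$ and the same $R$.
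Then $\kappa^{-2d}$, $t_0$ and $B$ are all at most
\begin{equation}
\exp\bigl[O(\sqrt{\ln p\,\ln\ln p}\,)\bigr]=p^{o(1)} .
\label{sub}
\end{equation}
The exponent in the first term of (\ref{perr}) has modulus $N^{1-o(1)}$, so again
${\rm P}_{err}\le p^{-2}$ for large $N$. These estimates use only
$1/\kappa=(\ln p)^{O(1)}$. They therefore remain true when $\delta$ and $1-2s_0$
tend to zero as fixed powers of $1/\ln p$, that is, when the coincidence of the
patterns tends to 100\% and the noise tends to 50\%.

Let us apply the result to the biased patterns of \cite{klf}. Two of them differ
in a given coordinate with probability $(1-\alpha^2)/2$. By (\ref{hoef}), the set
is $\delta$-separated with $\delta=(1-\alpha^2)/4$, except with probability
$p^2e^{-2N\delta^2}$. So for every $|\alpha|<1$ and $s<1/2$ the capacity is
exponential in $N$ instead of polynomial, and the fixed power lost in (\ref{old})
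is replaced by an arbitrarily small one. For example, let $s=0.3$ and
$\alpha=0.6$, values considered in \cite{klf}. Then $4(1-s)^2/\Theta\approx1.26$.
By (\ref{old}), storing $p=N^{1.6}$ patterns requires about $N^{5.6}$
interconnections. By (\ref{sub}), our memory needs $N^{2.6+o(1)}$, and by
(\ref{lower}) the exponent $2.6$ is the least possible.

We also compare (\ref{main}) with the more recent models. The two-layer dense
memory \cite{ram,kh21} handles the same sets of patterns with $L=p+N$ and $S=pN$.
We replace its $p$ hidden neurons by $O(p^{1/2+\varepsilon}N^{1/2})$ units, at
the price of the factor $p^\varepsilon$ in $S$. Polynomial dense memories of
fixed order have efficiency of order $1/\ln N$ \cite{kh16,dem}. This is better
than ours, but it holds for independent unbiased patterns. Networks with far
fewer neurons than (\ref{lower}) allows either restrict the structure of the
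patterns \cite{kaf} or restore them only partially \cite{mesh}. Threshold
networks with about $\sqrt p$ neurons can memorize the labels of $p$ separated
points \cite{raj}, but there the inputs are undistorted and the weights are not
Hebbian.

The closest models superpose the patterns by means of random features. In
\cite{hoo} the deviation of such a network from the dense memory is bounded, but
no capacity like (\ref{main}) is obtained. In \cite{zha} a single read-out with
undistorted inputs is studied, and its quality is found to be limited by the
mutual overlaps of the patterns, however many features are used. Our first stage
avoids this limitation because no single read-out has to be accurate.

\section{Concluding remarks}
\label{sect:5}

For separated patterns and random noise, neither the correlations nor the noise
level affect the exponents in the size of a Hebbian memory. The noise entered the
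proof only through (\ref{noise}). Hence the result holds for any input
$\rho Y^m+\xi$ of norm at most 1, with $\rho_0\le\rho\le1$, that satisfies
(\ref{noise}) and is independent of the fragments and signs. Random erasure of
coordinates is one example.

The small number of units also saves time when many inputs are recognized
together. In the setting of Theorem~\ref{th:2}, a step consists of one
multiplication by a fixed matrix of size at most $L\times L$, and of $O(L\ln p)$
arithmetic operations that use no stored information about the patterns. For $L$
inputs the multiplications combine into one matrix product, which takes
$O(L^{2.38})$ operations \cite{cw}. For small $\varepsilon$ the trained memory
thus spends $O((pN)^{0.7})$ arithmetic operations per input, against $pN$ for a
direct comparison with all the patterns. The exponent does not depend on $s_0$ or
$\delta$. A saving of this kind, with better exponents, was known when almost all
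pairs of vectors are weakly correlated \cite{val,kkk,alm}.

The result has limitations. It is asymptotic: our constant $C$ is very large and
$c$ is very small, and we make no claim about networks of practical size. The
first stage needs real-valued activities and the operations (\ref{corr}),
(\ref{step}), so it is more complicated than the dynamics (\ref{rule}). Unlike the
memory with one neuron per pattern, ours is not guaranteed to correct large
distortions deliberately directed towards another pattern. Finally, we do not
know whether the factors $p^\varepsilon$ and (\ref{sub}) can be replaced by a
power of $\ln p$.

\end{document}
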